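\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{conjI}{Conjecture 1}
\newtheorem*{conjII}{Conjecture 2}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Nm}{\mathcal{N}_m}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Zeros of monomial characters and the Fitting series of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite solvable group, and let $x\in G$ be an element on which no monomial irreducible character of $G$ vanishes. Rossi conjectured that $x$ lies in the Fitting subgroup $F(G)$. We disprove this conjecture and establish a sharp replacement: $x$ lies in the second Fitting subgroup, $x^2\in F(G)$, and $x\in O_{p',p}(G)$ for every prime $p\ne 3,5$. Both exceptional primes occur. We also deduce Rossi's monomial form of Gluck's conjecture from a recent orbit theorem of Zhang.
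\end{abstract}

\maketitle

\section{Introduction}

A character of a finite group $G$ is \emph{monomial} if it has the form $\lambda^G$, with $\lambda$ a linear character of a subgroup. An element of $G$ is \emph{non-vanishing} if no irreducible character of $G$ takes the value zero on it. We write $\Nm(G)$ for the possibly larger set of elements on which no \emph{monomial} irreducible character takes the value zero.

Isaacs, Navarro and Wolf \cite{inw} conjectured that the non-vanishing elements of a solvable group $G$ lie in $F(G)$, and they proved this for elements of odd order. Moret\'o and Wolf \cite{mw} placed all non-vanishing elements in the tenth term $F_{10}(G)$ of the Fitting series. The conjecture was recently proved by Rossi \cite{ro2}. In an earlier paper \cite{ro1}, he had given evidence that the monomial characters alone control much of the structure of a solvable group, and had proposed the following refinement.

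\begin{conjI}
If $G$ is solvable, then $\Nm(G)\subseteq F(G)$.
\end{conjI}

Our first result is that this is false.

\begin{thmA}
There are solvable groups $G$, of orders $1200$ and $12960$, such that $\Nm(G)\not\subseteq F(G)$. The Fitting subgroup is a $5$-group in the first case and a $3$-group in the second.
\end{thmA}

In both groups the offending element is a zero of some irreducible characters. However, these characters are fully ramified over a symplectic section that has no nontrivial invariant isotropic subgroup, and so they are not monomial.

Thus the theorem of \cite{ro2} does not carry over to monomial characters, and the problem becomes to find where the elements of $\Nm(G)$ do lie. This is answered by our main result.

\begin{thmB}
Let $G$ be a solvable group and let $x\in\Nm(G)$. Then
\begin{itemize}
\item[(a)] $x\in F_2(G)$ and $x^2\in F(G)$;
\item[(b)] $x\in O_{p',p}(G)$ for every prime $p\ne3,5$.
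\end{itemize}
\end{thmB}

By Theorem A, we cannot replace $F_2(G)$ by $F(G)$ in (a), and neither prime can be dropped from (b). The key step is the following description of the chief factors on which $x$ can act nontrivially.

\begin{thmC}
Let $G=W\rtimes H$, where the solvable group $H$ acts faithfully and irreducibly on the elementary abelian $r$-group $W$. Assume that the image $y$ in $H$ of some element of $\Nm(G)$ is an involution in $O_2(H)$, and put $E=\langle y^H\rangle$. Then $r\in\{3,5\}$. Moreover, every irreducible $E$-submodule of $W$ has order greater than $9$, and $E$ induces a nonabelian group on it.
\end{thmC}

The reduction to an involution in the Fitting subgroup of a linear group goes back to \cite{inw}. For ordinary characters the primitive case was studied by Wolf \cite{wo}, and the proof in \cite{ro2}, like ours, passes to a system of imprimitivity with primitive blocks. Two further difficulties arise here. The character that we construct has to be monomial. Also, since the exceptions in Theorem C do occur, we have to show that they cannot propagate to the next Fitting factor.

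The paper \cite{ro1} contains a second conjecture, which refines a conjecture of Gluck \cite{gl2}. Let $b_m(G)$ be the largest degree of a monomial irreducible character of $G$.

\begin{conjII}
If $G$ is solvable, then $|G:F(G)|\le b_m(G)^2$.
\end{conjII}

Gluck's conjecture was proved by Zhang \cite{zh} by means of a new orbit theorem. We point out that the same theorem yields the refinement. The substance of this last result is therefore Zhang's.

\begin{thmD}
Conjecture 2 is true.
\end{thmD}

The groups of Theorem A are constructed in Section 2. In Section 3 we collect the facts about orbits that we need. Theorems C, B and D are then proved in Sections 4, 5 and 6, in that order.

All groups are finite, and our notation for characters is that of \cite{is}. If $H$ acts on a set $\Omega$, then $H_\omega$ is the stabilizer of $\omega\in\Omega$. We say that $y\in H$ \emph{covers} $\Omega$ if every point of $\Omega$ is fixed by some $H$-conjugate of $y$.

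We use two classical theorems throughout. By Gasch\"utz's theorem (Theorem 1.12 in \cite{mawo}), $F(G)/\Phi(G)$ is a direct product of minimal normal subgroups $W$ of $G/\Phi(G)$, it is complemented in $G/\Phi(G)$, and for solvable $G$ it is a faithful module for $G/F(G)$. In particular each group $W\rtimes G/C_G(W)$ is a quotient of $G$.

By P. Hall's theorem (Theorem 5.4.9 in \cite{go}), a $p$-group whose characteristic abelian subgroups are cyclic is a central product $XT$. Here $X$ is trivial or extraspecial, and $T$ is either cyclic, or else dihedral, semidihedral or quaternion of order at least $16$. If $p$ is odd and the group is not cyclic, then $X$ may be taken to consist of all the elements of order dividing $p$. This applies to the normal $p$-subgroups of a primitive irreducible linear group over a finite field.

\section{Proof of Theorem A}

Both groups come from the next lemma. The argument that excludes monomiality is the familiar one for anisotropic sections (compare \cite{da}).

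\begin{lemma}\label{example}
Let $V$ be a finite vector space of odd order. Suppose that $H\le\GL(V)$ is transitive on the nonzero vectors, with a point stabilizer $\langle x\rangle$ of order $2$. Put $E=O_2(H)$ and $Z=Z(E)$. Assume that $|H:E|$ is an odd prime, that $E'=\{\pm1\}$, that $Z\le Z(H)$, and that $E/Z$ is a chief factor of $H$. Then $G=V\rtimes H$ satisfies $F(G)=V$ and $x\in\Nm(G)$.
\end{lemma}

\begin{proof}
Since $V$ is a self-centralizing minimal normal subgroup, $F(G)=V$. Note that $x\in E$. Let $\chi\in\Irr(G)$.

Suppose first that $V\not\le\ker\chi$. By Brauer's permutation lemma, $H$ is transitive on the nonprincipal characters of $V$, and $x$ fixes $|C_V(x)|-1>0$ of them. The stabilizer in $H$ of each of the latter is $\langle x\rangle$. Hence $\chi$ is induced from a linear character $\mu$ of $V\langle x\rangle$, and
$$\chi(x)=\mu(x)\,(|C_V(x)|-1)\ne0 .$$

We may now regard $\chi$ as a character of $H$. If $E'\le\ker\chi$, then $\chi_E$ is a sum of $1$ or $|H:E|$ linear characters. So $\chi(x)$ is an odd integer.

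Finally, suppose that $E'\not\le\ker\chi$, and let $\theta\in\Irr(E)$ lie under $\chi$. Each element of $E\smallsetminus Z$ is conjugate to its negative. So $\theta$ vanishes off $Z$, has degree $|E:Z|^{1/2}$, and is $H$-invariant. As $H/E$ is cyclic, $\chi_E=\theta$. If $\chi$ were induced from a linear character of a subgroup $U$, then $Z\le U$ and $UE=H$. Thus $(U\cap E)/Z$ would be an $H$-invariant subgroup of $E/Z$ of index $|E:Z|^{1/2}$. There is no such subgroup, so $\chi$ is not monomial.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $V=\FF_5^2$. The group $\SL_2(5)$ contains a copy of $\SL_2(3)$. This copy has no nontrivial unipotent element, so it acts regularly on the $24$ nonzero vectors. Let $H$ be its product with the group of scalars. Then $|H|=48$, the group $E$ is the central product of $C_4$ and $Q_8$, and an element of order $3$ acts irreducibly on $E/Z$. Lemma \ref{example} applies, with $|G|=1200$.

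Next let $V=\FF_3^4$, and let $E\le\GL(V)$ be the tensor product of the subgroups $D_8$ and $Q_8$ of $\GL_2(3)$. This is the extraspecial group $2^{1+4}_-$, and it has an automorphism of order $5$. Since $V$ is its unique faithful irreducible module over $\FF_3$, we obtain a subgroup $H=E\rtimes C_5$ of $\GL(V)$ of order $160$. The group $C_5$ is irreducible on both $E/Z$ and $V$. So the stabilizer of a nonzero vector is a subgroup of $E$ avoiding $-1$. It has order at most $2$, because $E$ has no elementary abelian subgroup of order $8$. There are $80$ nonzero vectors, so Lemma \ref{example} applies again, with $|G|=12960$.
\end{proof}

\section{Covering elements}

Monomial characters enter our arguments through the following observation.

\begin{lemma}\label{mono}
Let $x\in\Nm(G)$.
\begin{itemize}
\item[(a)] If $N\unlhd G$, then $xN\in\Nm(G/N)$.
\item[(b)] Suppose that $G=V\rtimes H$ with $V$ abelian, and let $y$ be the image of $x$ in $H$. If $\lambda\in\Irr(V)$ and $\psi\in\Irr(H_\lambda)$ is monomial, then $H_\lambda$ contains an $H$-conjugate of $y$ on which $\psi$ does not vanish. In particular $y$ covers $\Irr(V)$.
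\end{itemize}
\end{lemma}

\begin{proof}
Inflation preserves monomiality, which gives (a). For (b), extend $\lambda$ to the linear character $\hat\lambda$ of $VH_\lambda$ that is trivial on $H_\lambda$. By Clifford theory $(\hat\lambda\psi)^G$ is irreducible. It is also monomial, so it does not vanish on $x$. The formula for an induced character now gives the result.
\end{proof}

If $y$ covers an imprimitive module, then it covers the set of all subsets of the set of blocks, as one sees by taking supports of vectors. To exploit this we use a theorem of Gluck (\cite{gl1}, or Theorem 5.6 in \cite{mawo}): for a solvable primitive permutation group of degree greater than $9$, some subset has trivial stabilizer.

\begin{lemma}\label{perm}
Let $H$ be a solvable transitive permutation group on $\Omega$. Let $y\ne1$ be a $2$-element of $H$ such that $K=\langle y^H\rangle$ has a nilpotent normal $2$-complement $O$.
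\begin{itemize}
\item[(a)] Some coloring $\Omega\to\{0,1,2\}$ is preserved by no conjugate of $y$.
\item[(b)] If $y$ covers the set of subsets of $\Omega$, then each $K$-orbit has size $3$, $5$, $7$ or $9$, and $O$ induces a regular elementary abelian group on it. In particular $K$ is not a $2$-group.
\end{itemize}
\end{lemma}

\begin{proof}
Take a maximal chain of $H$-invariant partitions of $\Omega$. It has a term $\Sigma$ on which $y$ acts nontrivially, such that $y$, and hence $K$, acts trivially on the next coarser term $\Sigma'$. Let $\Delta$ be a fiber of $\Sigma\to\Sigma'$. The stabilizer of $\Delta$ induces on $\Delta$ a solvable primitive group, whose Fitting subgroup $T$ is regular and is its unique minimal normal subgroup. The group $K^\Delta$ induced by $K$ is a nontrivial normal subgroup, so it contains $T$, while $O^\Delta\le T$. Therefore $K^\Delta=T$ if $|\Delta|$ is even, and $O^\Delta=T$ if $|\Delta|$ is odd.

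We color $\Delta$ so that no involution of $K^\Delta$ preserves the coloring. If $|\Delta|$ is even we single out one point, and if $|\Delta|>9$ we use Gluck's theorem. In these cases two colors suffice. If $|\Delta|\in\{3,5,7\}$, we give two points the colors $1$ and $2$, and the other points the color $0$.

If $|\Delta|=9$, identify $\Delta$ with $\FF_3^2$. The stabilizer of $0$ in $K^\Delta$ is a $2$-group. The involutions of a Sylow $2$-subgroup of $\GL_2(3)$ are monomial matrices with respect to a suitable basis $e_1,e_2$. So we may take the color classes to be $\{0\}$, $\{e_1,e_1+e_2\}$ and the rest.

Doing this for every fiber gives a coloring of $\Sigma$ that no conjugate of $y$ preserves. Its pullback to $\Omega$ proves (a). If the members of $\Sigma$ have at least two points, choose a subset of $\Omega$ that meets each member of color $c$ in exactly $c$ points. No conjugate of $y$ fixes this subset. So in (b) we have $\Sigma=\Omega$, and three colors were needed. As the fibers $\Delta$ are then the $K$-orbits, (b) follows.
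\end{proof}

The remaining lemma concerns extraspecial groups. If $X$ is extraspecial of odd exponent $r$, then $\overline X=X/Z(X)$ is a symplectic space over $\FF_r$, and the automorphisms of $X$ induce similitudes of it. Let $\varepsilon=\pm1$. We say that an automorphism of $X$ has \emph{type $\varepsilon$} if it has order $2$, is not a scalar on $\overline X$, and raises the elements of $Z(X)$ to the power $\varepsilon$. A \emph{Lagrangian} is a maximal isotropic subspace of $\overline X$.

\begin{lemma}\label{extra}
Let $U\neq0$ be a finite vector space over a prime field. Let $X\le\GL(U)$ be extraspecial of order $r^{2n+1}$ and exponent $r\in\{3,5\}$, with $r^n\ge5$ and $C_U(Z(X))=0$. Let $S$ be a $2$-group of similitudes of $\overline X$, and fix $\varepsilon=\pm1$. Let $Y$ be the set of those elements of $N_{\GL(U)}(X)$ that induce an automorphism of type $\varepsilon$ on $X$ and an element of $S$ on $\overline X$. Then some nonzero vector of $U$ is fixed by no element of $Y$.
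\end{lemma}

\begin{proof}
An element of $Y$ that fixes $v$ stabilizes the $X$-submodule generated by $v$. So we may assume that $X$ is irreducible on $U$. Then $Z(X)$ spans a field $F$ with $|F|\equiv1\pmod r$, and $U$ is an absolutely irreducible $FX$-module of dimension $e=r^n$. An element of $Y$ is determined up to a factor in $F^\times$ by the automorphism $\alpha$ that it induces.

There are at most $s_n=|\Sp_{2n}(r)|_2=8^n(n!)_2$ possibilities for the image $\bar\alpha\in S$. The number of $\alpha$ above a given $\bar\alpha$ is the order of the $(-1)$-eigenspace of $\bar\alpha$. Let $\rho$ be the proportion of nonzero vectors that are fixed by some element of $Y$. We must show that $\rho<1$.

\smallskip
\emph{The case $\varepsilon=-1$.} Here the elements of $Y$ are semilinear with respect to an automorphism of $F$ that inverts $Z(X)$. So, if $Y$ is not empty, $|F|=u^2$ with $r\mid u+1$. If $y\in Y$ fixes a nonzero vector, then the scalar $y^2$ is $1$, and $y$ fixes exactly $u^e$ vectors. Each $\alpha$ is induced by at most $u+1$ such involutions. Both eigenspaces of $\bar\alpha$ are Lagrangians, so they have order $e$. Hence
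$$\rho\le s_n\,e\,(u+1)\,u^{-e}.$$
For $e=5$ we have $u\ge4$ and $\rho\le200/1024$. For $e\ge25$ we have $\rho\le3s_ne\,2^{-e}<1$, because $s_2=2^7$, $s_3=2^{10}$ and in general $s_n<e^3$.

Let $e=9$. Write $\overline X$ as the orthogonal sum of two copies of the plane $P=\FF_3^2$. Let $D$ be a Sylow $2$-subgroup of $\GL_2(3)$, and put $Q=D\cap\SL_2(3)\cong Q_8$. We may assume that $S$ is the Sylow $2$-subgroup of the similitude group that consists of the maps
$$(p,p')\mapsto(ap,bp')\quad\text{and}\quad(p,p')\mapsto(ap',bp)\qquad(a,b\in D,\ \det a=\det b).$$
We denote the first map by $(a,b)$. The involutions of the second form are the maps $\sigma_h:(p,p')\mapsto(h^{-1}p',hp)$ with $h\in D$.

Choose $g\in\GL_2(3)\smallsetminus D$ with $\det g=-1$. Then $L=\{(p,gp):p\in P\}$ is a Lagrangian. If $(a,b)$ stabilizes $L$, then $a\in D\cap g^{-1}Dg=Q$, so $\det a=1$. If $\det h=-1$ and $\sigma_h$ stabilizes $L$, then $h^{-1}g$ is an element of $\SL_2(3)$ with square $1$. This gives $g=\pm h\in D$, which is false. So no element of $Y$ stabilizes $L$.

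Now take a complement to $Z(X)$ in the preimage of $L$, and a nonzero vector $v$ that it fixes. The stabilizer $X_v$ meets $Z(X)$ trivially, so it is abelian and equals this complement. Any element of $Y$ fixing $v$ would therefore stabilize $L$. Thus $v$ is the vector we want.

\smallskip
\emph{The case $\varepsilon=1$.} Now the elements of $Y$ are $F$-linear. The $(-1)$-eigenspace of $\bar\alpha$ is nondegenerate, of dimension $2k$ with $1\le k\le n-1$. In particular we may assume that $n\ge2$. The central decomposition $X=[X,\alpha]\,C_X(\alpha)$ gives a tensor decomposition of $U$. With respect to it, $\alpha$ is induced by $t\otimes1$, where $t$ is the permutation matrix of negation on $\FF_r^k$. This operator has at most two eigenspaces, each of dimension at most $r^{n-k}(r^k+1)/2\le2e/3$. Hence
$$\rho\le2s_n\,r^{2n-2}\,|F|^{-e/3}.$$
As $|F|\ge4$, this is less than $1$ for $e\ge25$. (The worst case is $e=27$, where the bound is $2\cdot2^{10}\cdot81/4^9=81/128$.)

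Let $e=9$, and take $S$ as before. There are exactly ten possibilities for $\bar\alpha$, namely $\pm(1,-1)$ and the $\sigma_h$ with $h\in Q$. So $\rho\le180\,|F|^{-3}$, and we are done unless $|F|=4$.

Let $|F|=4$. Then $F^\times=Z(X)$, so the normalizer of $X$ in $\GL_F(U)$ is an extension of $X$ by $\Sp_4(3)$. The preimage in it of $S\cap\Sp_4(3)$ has the form $X\rtimes B$, with $B$ a $2$-group. Let $z$ be the element of $B$ that induces $-1$ on $\overline X$. A $2$-subgroup of $XB$ that contains $z$ centralizes $z$, since it embeds in $XB/X$. As $C_{XB}(z)=Z(X)\times B$, such a subgroup lies in $B$.

Suppose that $\rho=1$, and let $0\ne v\in C_U(z)$. The stabilizer of $v$ in $XB$ contains an involution from $Y$, and it has a Sylow $2$-subgroup inside $B$. So $v$ is fixed by one of the ten involutions in $B\smallsetminus\langle z\rangle$. These come in five pairs $\{b,bz\}$. Hence $C_U(z)$ is the union of the five subspaces $C_U(\langle b,z\rangle)$.

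For a Lagrangian $L$, the elements of its preimage that are inverted by $z$ form a complement to $Z(X)$. Let $v_L$ span the fixed space of that complement. Since the characteristic is $2$, an element of $B$ fixes $v_L$ if and only if it stabilizes $L$. In particular $v_L\in C_U(z)$. Only scalars stabilize all Lagrangians, so our five subspaces are proper.

A vector space over $\FF_4$ is the union of five proper subspaces only if these are the five hyperplanes through a subspace of codimension $2$. So a vector that lies in two of them lies in all five. But if $\ell$ is a line of $P$, then the Lagrangian $\ell\oplus\ell$ is stabilized by $(1,-1)$ and by $\sigma_1$, and it is not stabilized by $\sigma_h$ when $h\in Q$ has order $4$. This contradiction proves the lemma.
\end{proof}

\section{Proof of Theorem C}

\begin{proof}[Proof of Theorem C]
Since $O_2(H)\ne1$, the prime $r$ is odd. Put $V=\Irr(W)$, written additively. It is enough to prove the assertions for $V$ in place of $W$. By Lemma \ref{mono}, $y$ covers $V$.

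Write $V=V_1\oplus\dots\oplus V_t$, where $H$ permutes the $V_i$ transitively and the stabilizer of $V_i$ induces on it a primitive irreducible group $N_i$. Since $E$ is a $2$-group, Lemma \ref{perm}(b) shows that $E$ stabilizes every $V_i$. Let $E_i\unlhd N_i$ be the group induced by $E$ on $V_i$. It is nontrivial and is generated by involutions. Some conjugate of $y$ fixes a vector whose components are all nonzero. Hence
\begin{equation}\label{notminus}
\text{no conjugate of $y$ acts as $-1$ on any $V_i$.}
\end{equation}

\setcounter{claim}{0}
\begin{claim}\label{c1}
There are a nonempty set $I\subseteq\{1,\dots,t\}$ and a vector $w\in V$, whose component in $V_i$ is zero exactly when $i\in I$, with the following properties.
\begin{itemize}
\item[(i)] Every conjugate of $y$ in $H_w$ acts nontrivially on $V_i$ for some $i\in I$.
\item[(ii)] If $i\in I$ and $0\ne v\in V_i$, then some conjugate of $y$ in $H_w$ fixes $v$, acts nontrivially on $V_i$, and acts trivially on $V_j$ for all $j\in I\smallsetminus\{i\}$.
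\end{itemize}
\end{claim}

\begin{proof}
The vector $0$ satisfies (i). Among the vectors satisfying (i), choose $w$ so that $I$ is minimal. Since $y$ covers $V$, the set $I$ is not empty. Let $i$ and $v$ be as in (ii). By minimality, some conjugate of $y$ fixes $w+v$ and is trivial on $V_j$ for all $j\in I\smallsetminus\{i\}$. It stabilizes every block, so it fixes both $w$ and $v$. By (i) it is nontrivial on $V_i$.
\end{proof}

In particular, every vector of $V_i$ is fixed by an involution of $E_i$. We say that we are in the \emph{dihedral case} if the following three conditions hold.
\begin{itemize}
\item $E_i$ is dihedral of order at least $8$.
\item Its cyclic subgroup $C_i$ of index $2$ is irreducible on $V_i$.
\item Each nonzero vector of $V_i$ is fixed by exactly one involution of $E_i$.
\end{itemize}
These conditions do not depend on $i$.

\begin{claim}\label{c2}
The dihedral case does not occur.
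\end{claim}

\begin{proof}
Suppose that it does. The group $H_w$ stabilizes $V_I=\bigoplus_{i\in I}V_i$. Let $M$ be its image in $\GL(V_I)$. For $i\in I$, regard $E_i$ as a subgroup of $\GL(V_I)$ that is trivial on the other summands. Every noncentral involution of $E_i$ fixes a nonzero vector of $V_i$, and is the only involution of $E_i$ to fix it. So it lies in $M$, by Claim \ref{c1}(ii). Therefore $M$ contains $\prod_{i\in I}E_i$, and $A=\prod_{i\in I}C_i$ is an abelian normal subgroup of $M$.

Extend scalars to an algebraic closure $k$ of $\FF_r$, and identify $k^\times$ with a group of complex roots of unity. As $C_i$ is irreducible and faithful on $V_i$, the space $V_i\otimes k$ is a sum of lines that afford distinct faithful characters of $C_i$. For each $i\in I$ choose one of these lines $L_i$, and let $\lambda_i$ be its character. Put $\lambda=\prod_{i\in I}\lambda_i\in\Irr(A)$.

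The stabilizer $M_\lambda$ permutes the pairs $(C_i,\lambda_i)$, so it permutes the lines $L_i$. Its determinant on $\bigoplus_{i\in I}L_i$ is then a linear character $\mu$ that extends $\lambda$. Thus $\psi=\mu^M$ is a monomial irreducible character of $M$, which we inflate to $H_w$.

Let $y'$ be any conjugate of $y$ in $H_w$. By Claim \ref{c1}(i) and \eqref{notminus}, it induces a noncentral involution of $E_i$ for some $i\in I$. So it inverts $C_i$. Every $M$-conjugate of $\lambda$ is faithful on $C_i$, and $|C_i|\ge4$. Hence $y'$ fixes no $M$-conjugate of $\lambda$, and $\psi(y')=0$. This contradicts Lemma \ref{mono}(b).
\end{proof}

Fix $i$. The group $E_i$ is not cyclic, for otherwise its only involution would be $-1$. As abelian normal subgroups of $N_i$ are cyclic, $E_i$ is nonabelian.

Write $E_i=XT$ as in Hall's theorem, with $|X:Z(X)|=4^m$. If $T$ is cyclic, put $C=Z(E_i)$. Otherwise let $C$ be the cyclic subgroup of index $2$ in $T$, which is the center of $C_{E_i}(\Phi(E_i))=XC$. In both cases $C\unlhd N_i$. So $C$ spans a field $F$, and $V_i$ is an $F$-space of dimension at least $2^m$.

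Let $\nu$ be the number of involutions in $E_i\smallsetminus\{-1\}$. At most $2(4^m-1)$ of them lie in $XC$, and each of these is conjugate to its negative. If $T$ is not cyclic, then the elements outside $XC$ induce an automorphism of order $2$ on $F$. In that case $|F|=u^2$, and each of the $4^m$ cosets of $C$ outside $XC$ contains at most $u+1$ involutions. Thus each of the $\nu$ involutions is either conjugate to its negative or properly semilinear, and so it fixes exactly $|V_i|^{1/2}$ vectors. Since every vector is fixed by one of them,
\begin{equation}\label{count}
\nu\ge|V_i|^{1/2}+1 .
\end{equation}
If equality holds, then each nonzero vector is fixed by exactly one of them.

If $T$ is cyclic, then $m\ge1$, and \eqref{count} gives $2(4^m-1)>r^{2^{m-1}}$. Hence $r\le5$. If $T$ is not cyclic and $m\ge1$, then \eqref{count} gives $4^m(u+3)>u^{2^m}$. Hence $r\le u\le5$. If $T$ is not cyclic and $m=0$, then $\nu\le u+1$. So $|V_i|=|F|$ and equality holds in \eqref{count}. Being generated by involutions, $E_i=T$ is dihedral, contrary to Claim \ref{c2}. We conclude that $r\in\{3,5\}$.

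Since $V_i$ is homogeneous for $E_i$, every irreducible $E_i$-submodule $U$ of $V_i$ is faithful. So $E$ induces a nonabelian group on $U$. If $|U|\le9$, it follows that $U=\FF_3^2$. Then $E_i$ is a nonabelian $2$-subgroup of $\GL_2(3)$ generated by involutions, so $E_i\cong D_8$ and $\nu=4$. Now \eqref{count} is an equality and $V_i=U$. This again contradicts Claim \ref{c2}. Hence $|U|>9$, and Theorem C is proved.
\end{proof}

\section{Proof of Theorem B}

We first show that the exceptions of Theorem C do not propagate.

\begin{proposition}\label{step}
Let the solvable group $H$ act faithfully and irreducibly on a finite vector space $V$. Let $x\in\Nm(H)$, with $x\in F_2(H)$ and $x^2\in F(H)$. If $x$ covers $V$, then $x\in F(H)$.
\end{proposition}

\begin{proof}
Suppose that $x\notin F(H)$, and let $y$ be the $2$-part of $x$. Then $y$ covers $V$, the coset $yF(H)=xF(H)$ is an involution in $O_2(H/F(H))$, and $y^2\in O_2(H)$. The group $K=\langle y^H\rangle$ has the nilpotent normal $2$-complement $O=K\cap O_{2'}(F(H))$.

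By Gasch\"utz's theorem, $y$ acts nontrivially on some minimal normal subgroup $W=M/\Phi(H)$ of $H/\Phi(H)$, and $W\rtimes H/C_H(W)$ is a quotient of $H$. Theorem C applies to this quotient. So $W$ is an $r$-group with $r\in\{3,5\}$.

Choose $R$ minimal among the normal $r$-subgroups of $H$ with $R\Phi(H)=M$. Every normal subgroup of $H$ that is properly contained in $R$ lies in $\Phi(H)$. In particular $R=[R,K]$, and so $R\le O$.

\setcounter{claim}{0}
\begin{claim}\label{d1}
Let $R_*$ be a proper $K$-invariant subgroup of $R$. Then $R/R_*$ has a $K$-chief factor of order greater than $9$ that is centralized by $O$, and on which $K$ induces a nonabelian group.
\end{claim}

\begin{proof}
The intersection of the $H$-conjugates of $R_*$ lies in $\Phi(H)$, so $W$ is a quotient of $R/\bigcap_hR_*^h$. Intersecting the conjugates one at a time, we see that an irreducible $K$-submodule of $W$ occurs as a $K$-chief factor of some $R/R_*^h$. After conjugating by $h^{-1}$, one occurs in $R/R_*$. It has the stated properties by Theorem C, and because $O\le F(H)$.
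\end{proof}

Write $V=V_1\oplus\dots\oplus V_t$, where $H$ permutes the set $\Omega$ of summands transitively and the stabilizer of $V_i$ induces on it a primitive irreducible group $N_i$. By Lemma \ref{perm}(b), every $K$-orbit $\Delta$ on $\Omega$ has size $1$, $3$, $5$, $7$ or $9$, and $O$ induces a regular elementary abelian group on it. So $R$ induces on $\Delta$ a group of order at most $9$, which is trivial by Claim \ref{d1}. Hence $R$ stabilizes every $V_i$, and induces on it a nontrivial normal subgroup $R_i$ of $N_i$.

\begin{claim}\label{d2}
The groups $R_i$ are not cyclic.
\end{claim}

\begin{proof}
Suppose that they are. Let $\Delta$ be the $K$-orbit of $V_1$, and let $K_1$ be the stabilizer of $V_1$ in $K$. The group induced by $R$ on the sum of the members of $\Delta$ is a nontrivial $K$-invariant subgroup of $\prod_{V_i\in\Delta}R_i$. This product has a $K$-invariant series whose factors are all isomorphic to the induced module $Y=\chi^K$, where $\chi$ is the one-dimensional $\FF_rK_1$-module $R_1/\Phi(R_1)$. By Claim \ref{d1}, $Y$ has a composition factor $U$ that is centralized by $O$ and has order greater than $9$.

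The subgroup $O\cap K_1$ is the kernel of $O$ on $\Delta$, so it is normal in $K$. It acts on $Y$ through conjugates of $\chi$, and it is trivial on $U$. Hence it is trivial on $\chi$. As $K=OK_1$, we may extend $\chi$ to a module for $K/O$, and then $Y\cong\chi\otimes\FF_r\Delta$.

If $r\nmid|\Delta|$, then $Y$ has only one composition factor centralized by $O$, and it has order $r\le5$. So $r$ divides $|\Delta|$. Now $U\otimes\chi^{-1}$ is an irreducible module over $\FF_r$ for $K^\Delta/O^\Delta$. This group is a $2$-subgroup of $\GL_1(r)$, or else $r=3$ and it is a $2$-subgroup of $\GL_2(3)$. In the first case $\dim U=1$. In the second it is a subgroup of the semidihedral group of order $16$, whose subgroups have no irreducible modules over $\FF_3$ of dimension greater than $2$. Either way $|U|\le9$, a contradiction.
\end{proof}

By Hall's theorem, $R_i=X_iZ(R_i)$, where $Z(R_i)$ is cyclic and $X_i\unlhd N_i$ is extraspecial of exponent $r$ and order $r^{2n+1}$, say. Note that $C_{V_i}(Z(X_i))=0$.

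\begin{claim}\label{d3}
The group $K$ stabilizes every $V_i$.
\end{claim}

\begin{proof}
Regard $V_i$ as a vector space over the field spanned by $Z(X_i)$. Let $L\le X_i$ be a subgroup of order $r^n$ with $L\cap Z(X_i)=1$. All the linear characters of $L$ occur in $V_i$, and $X_i/LZ(X_i)$ permutes their eigenspaces regularly. Take nonzero vectors $v$ and $v'$ in the eigenspaces of the principal character and of a nonprincipal character, respectively.

The stabilizer of $v$ in $X_i$ is $L$. The stabilizer of $v+v'$ has odd order, so it fixes both $v$ and $v'$, and it is a proper subgroup of $L$. Hence the vectors $0$, $v$ and $v+v'$ have stabilizers in $X_i$ of three different orders.

Given a coloring of $\Omega$ with three colors, choose a vector of $V$ whose component in each $V_i$ is of the first, second or third kind according to the color of $V_i$. A conjugate of $y$ fixes this vector, and so it preserves the coloring. By Lemma \ref{perm}(a), $y$ acts trivially on $\Omega$.
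\end{proof}

The image of $O$ in $N_i$ is now a nilpotent normal subgroup. Its $r'$-part centralizes $X_i$. Its $r$-part lies in $O_r(N_i)$, whose derived subgroup is $Z(X_i)$ by Hall's theorem. So $O$ centralizes $\overline X_i=X_i/Z(X_i)$, and $K$ induces on $\overline X_i$ a $2$-group $S_i$ of similitudes.

Apply Claim \ref{d1} to the quotient $R_i$ of $R$. The chief factor that it provides cannot lie in the cyclic group $Z(R_i)$. Therefore $r^n\ge5$ and $S_i$ is nonabelian.

Since $y^2\in O_2(H)$ centralizes $R$, each conjugate of $y$ induces on each $X_i$ an automorphism of order at most $2$. These conjugates generate $K$, so they do not all act as scalars on $\overline X_1$. Hence there is a sign $\varepsilon$ such that one of them has type $\varepsilon$ on $X_1$. It follows that \emph{every} conjugate of $y$ has type $\varepsilon$ on at least one $X_i$.

For each $i$, Lemma \ref{extra} provides a vector $v_i\in V_i$ that is fixed by no element of $K$ of type $\varepsilon$ on $X_i$. Then no conjugate of $y$ fixes $v_1+\dots+v_t$. This contradicts the fact that $y$ covers $V$.
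\end{proof}

We also need Theorem 4.2 of \cite{inw}.

\begin{theorem}[Isaacs, Navarro and Wolf]\label{inwthm}
Let $H$ act faithfully and irreducibly on a finite vector space $V$. If $y\in F(H)$ covers $V$, then $y^2=1$.
\end{theorem}

We are now in a position to prove the main result, whose statement we recall.

\begin{thmB}
Let $G$ be a solvable group and let $x\in\Nm(G)$. Then
\begin{itemize}
\item[(a)] $x\in F_2(G)$ and $x^2\in F(G)$;
\item[(b)] $x\in O_{p',p}(G)$ for every prime $p\ne3,5$.
\end{itemize}
\end{thmB}

\begin{proof}
We argue by induction on $|G|$, and we may assume that $G\ne1$. Let $W$ be a minimal normal subgroup of $G/\Phi(G)$. Put $H=G/C_G(W)$, and let $y$ be the image of $x$ in $H$. As $W\rtimes H$ is a quotient of $G$, Lemma \ref{mono} shows that $y\in\Nm(H)$ and that $y$ covers $\Irr(W)$.

By induction, $y\in F_2(H)$ and $y^2\in F(H)$. So $y\in F(H)$ by Proposition \ref{step}, and $y^2=1$ by Theorem \ref{inwthm}. In particular $y\in O_2(H)$. By Theorem C, $y=1$ unless $W$ is a $3$-group or a $5$-group.

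The intersection of the subgroups $C_G(W)$ is $F(G)$. Hence $x^2\in F(G)$, and the normal closure of $xF(G)$ in $G/F(G)$ is a $2$-group. This proves (a).

For (b) we may assume that $O_{p'}(G)=1$, by Lemma \ref{mono}(a) and induction. Then $F(G)=O_p(G)$, and every $W$ is a $p$-group. So $x$ centralizes every $W$, and $x\in O_p(G)$.
\end{proof}

\section{Proof of Theorem D}

Let $n(H)$ be the largest order of a nilpotent subgroup of $H$. The following is proved in \cite{zh}.

\begin{theorem}[Zhang]\label{zhang}
If a solvable group $H$ acts faithfully and completely reducibly on a finite module $V$, then $|H:H_v|\ge n(H_v)$ for some $v\in V$.
\end{theorem}

We use this for modules of mixed characteristic, a case that follows formally from that of a single characteristic. Indeed, let $V=V_1\oplus V_2$ and $C=C_H(V_1)$. Choose $v_1\in V_1$ as in the theorem for $H/C$, and $v_2\in V_2$ as in the theorem for $C$. Then $v=v_1+v_2$ satisfies
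$$|H:H_v|\ge|H:H_{v_1}|\,|C:C_{v_2}|\ge n(H_{v_1}/C)\,n(C_{v_2})\ge n(H_v).$$

\begin{proof}[Proof of Theorem D]
We argue by induction on $|G|$, and we may assume that $G\ne1$. By Gasch\"utz's theorem, $G/\Phi(G)=V\rtimes H$, where $H\cong G/F(G)$ acts faithfully and completely reducibly on the abelian group $V\neq1$. By Theorem \ref{zhang}, there is $\lambda\in\Irr(V)$ with $|H:H_\lambda|\ge|F(H_\lambda)|$. By induction, $H_\lambda$ has a monomial irreducible character $\psi$ with $\psi(1)^2\ge|H_\lambda:F(H_\lambda)|$.

As in Lemma \ref{mono}, $\chi=(\hat\lambda\psi)^{VH}$ is a monomial irreducible character of $G/\Phi(G)$. Its degree satisfies
$$\chi(1)^2=|H:H_\lambda|^2\,\psi(1)^2\ge|H:H_\lambda|\,|F(H_\lambda)|\,|H_\lambda:F(H_\lambda)|=|H| .$$
Hence $|G:F(G)|\le b_m(G)^2$.
\end{proof}

\end{document}
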